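\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\AAA}{\mathbb A}
\newcommand{\OOO}{\mathcal O}
\newcommand{\HHH}{\mathcal H}
\newcommand{\ov}[1]{\overline{#1}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{claim}[equation]{Claim}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{numbered}[equation]{}

\title[Fano threefolds with a non-cDV point]
{A short proof of Prokhorov's theorem\\ on Fano threefolds with a non-cDV point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove Prokhorov's rationality theorem for Fano threefolds with a
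canonical non-cDV point without using the Campana--Flenner
classification.
\end{abstract}
\maketitle

\section{Introduction}
By a \emph{Fano threefold} we mean a complex projective threefold $X$
with canonical Gorenstein singularities and ample $-K_X$. Its
\emph{genus} $g$ is defined by $-K_X^3=2g-2$. When $|-K_X|$ is base
point free, it gives a finite morphism
$\Phi\colon X\to\ov X\subset\PP^{g+1}$, and $X$ is
\emph{hyperelliptic} if $\deg\Phi=2$. A Fano threefold
$W\not\simeq\PP^3$ with $-K_W\sim 2S$ for a Cartier divisor $S$ is a
\emph{del Pezzo threefold} of degree $S^3$.

The subject of this note is the following result.

\begin{theorem}[Prokhorov \cite{P}]\label{main}
Let $X$ be a Fano threefold of genus $g$ with a non-cDV point and with
$|-K_X|$ base point free. Suppose that $X$ is not rational.

If $X$ is not hyperelliptic, then it is a quartic in $\PP^4$ or an
intersection of a quadric and a cubic in $\PP^5$. If $X$ is
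hyperelliptic, then one of the following holds.
\begin{itemize}
\item[(i)] $\ov X$ is a cone over a surface of degree $g-1$ in
$\PP^g$, and $X$ is birational to a conic bundle.
\item[(ii)] $g\le4$, and $X$ is birational to a $\QQ$-factorial
terminal threefold $W$ of Picard number $1$ whose smooth locus
contains a smooth del Pezzo surface $S$, where
\begin{itemize}
\item[(a)] $W$ is a sextic in $\PP(1,1,2,2,3)$, $S\in|\OOO(2)|$,
$\dim|S|=4$; or
\item[(b)] $W$ is a smooth cubic in $\PP^4$, $-K_W\sim2S$,
$\dim|S|=4$; or
\item[(c)] $W$ is a del Pezzo threefold of degree $2$, $-K_W\sim2S$,
$\dim|S|=3$; or
\item[(d)] $W$ is a del Pezzo threefold of degree $1$, $-K_W\sim2S$,
$\dim|S|=2$.
\end{itemize}
\end{itemize}
\end{theorem}

The proof in \cite{P} is a reduction to a theorem of Campana and
Flenner \cite{CF}. The reduction uses Reid's characterization of cDV
points by discrepancies and Alexeev's theory of terminal linear systems
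\cite{A}. The theorem of Campana and Flenner comes from their
classification of $\QQ$-Fano threefolds with a smooth del Pezzo surface
in the smooth locus. The list has twenty types as reproduced in
\cite[Table 1]{KNS}. The later treatments of such threefolds by Mella
\cite{Me} and by Ciliberto and Fontanari \cite{CiF} also go through a
classification.

We use none of these results. As in \cite{P}, we follow an
anticanonical surface through the non-cDV point along a minimal model
program. Mori's ordinary program suffices, and all we need from the
singular point is that this surface is ruled. In the essential case it
becomes a smooth del Pezzo surface $S$ on a threefold $W$ of Picard
number $1$. Two observations then replace the classification.

The first is that $W$ is rational once $S$ moves in a pencil whose base
locus contains a smooth rational curve with positive self-intersection
on $S$ (Proposition \ref{pencil}). For $K_S^2\ge4$ such a pencil
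exists because five points of the plane lie on a conic, and we never
have to identify $W$. The second concerns $K_S^2\le3$. Here $W$ is
given by one equation, of some degree $e$, and $S$ by the vanishing of
a coordinate $s$, of some degree $m$. If $2m\ge e$, the equation can be
made linear in $s$. The inequality $2m<e$ has four solutions, and they
are (a)--(d).

\begin{remark}
The choice of the surface is due to Prokhorov. Minimal model programs
that keep a ruled surface smooth and inside the smooth locus appear in
\cite{CF} and \cite{Me}, where the contractions are examined type by
type. In Claim \ref{smooth} we use instead the growth of
discrepancies, an idea taken from \cite{A}. The lifting of sections
from $S$ and the weighted hypersurfaces in \ref{low} go back to
\cite{CF}. Lemmas \ref{lift} and \ref{noether} and Proposition
\ref{models} are standard, and proving rationality over the function
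field of a pencil is a classical method. The new point, as far as we
know, is the choice of the pencil and its use to bypass the
classification.
\end{remark}

\section{Preliminaries}
\subsection*{Notation}
We follow the terminology of \cite{KM}. In particular, $a(E,W,S)$ is
the discrepancy of a divisor $E$ over $W$ with respect to the pair
$(W,S)$. We put $R(V,D)=\bigoplus_{n\ge0}H^0(V,nD)$, and $\Phi_\HHH$ is
the map given by a linear system $\HHH$. A threefold point is
\emph{cDV} if some germ of a Cartier divisor through it is smooth or
Du Val.

\subsection*{Standard facts}
Besides the classical theory of curves and surfaces, we use the
following.

\begin{numbered}\label{sing}
Canonical singularities are rational, hence Cohen--Macaulay. So the
numbers $h^i(\OOO)$ are birational invariants of projective varieties
with canonical singularities. A $\QQ$-factorial terminal threefold has
isolated singularities, and $\OOO(D)$ is Cohen--Macaulay for every Weil
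divisor $D$ on it \cite[5.18, 5.22, 5.25]{KM}.
\end{numbered}

\begin{numbered}\label{KV}
If $V$ is projective with canonical singularities and $D$ is a
$\QQ$-Cartier Weil divisor with $D-K_V$ ample, then $H^i(V,D)=0$ for
$i>0$ (Kawamata--Viehweg vanishing, \cite[1-2-5]{KMM}).
\end{numbered}

\begin{numbered}\label{MMP}
On projective $\QQ$-factorial terminal threefolds, contractions and
flips of $K$-negative extremal rays exist, and any sequence of them
terminates \cite{Mo}, \cite{KM}. Let $W\dashrightarrow W'$ be a
birational step whose ray is also $(K_W+S)$-negative, where $S$ is a
prime divisor that is not contracted. Then
$a(E,W',S')\ge a(E,W,S)$ for all $E$, and the inequality is strict if
the center of $E$ on $W$ lies in the exceptional locus
\cite[3.38]{KM}.
\end{numbered}

\begin{numbered}\label{dP}
A smooth del Pezzo surface $S$ of degree $d=K_S^2$ is
$\PP^1\times\PP^1$ or the blowup of $\PP^2$ at $9-d$ points. If
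$d\le3$, then $R(S,-K_S)=\CC[x_0,\dots,x_3]/(f)$, with the following
degrees \cite[III.3.5]{Ko}:
\[
\begin{array}{c|ccc}
d&1&2&3\\ \hline
\deg x_i&1,1,2,3&1,1,1,2&1,1,1,1\\
e=\deg f&6&4&3
\end{array}
\]
For $d\le2$ the monomial $x_3^2$ occurs in $f$.
\end{numbered}

\subsection*{Graded rings}
\begin{lemma}[hyperplane section principle]\label{lift}
Let $R$ be a nonnegatively graded algebra with $R_0=\CC$, and let $s$
be a homogeneous nonzerodivisor of positive degree. A graded
presentation $R/(s)=\CC[x]/(f_1,\dots,f_r)$ lifts to a graded
presentation $R=\CC[x,s]/(F_1,\dots,F_r)$ with $F_j(x,0)=f_j(x)$.
\end{lemma}
\begin{proof}
By induction on the degree, $R$ is generated by $s$ and lifts of the
$x_i$. The inclusions $f_j(x)\in sR$ give the relations $F_j$. Modulo
these, any homogeneous relation is $s$ times a relation of smaller
degree, so induction applies again.
\end{proof}

\begin{proposition}\label{models}
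Let $X$ be a Fano threefold with $|-K_X|$ base point free. Then
$\dim|-K_X|=g+1$. If $X$ is hyperelliptic, then $\deg\ov X=g-1$.
Otherwise $g\ge3$, $\Phi$ is an embedding, and $\ov X$ is not a cone;
it is a quartic for $g=3$ and an intersection of a quadric and a cubic
for $g=4$.
\end{proposition}
\begin{proof}
Two general sections $s_1,s_2$ of $-K_X$ cut out a smooth curve
$\Gamma$ with $K_\Gamma=-K_X|_\Gamma$. By \ref{KV} and Serre duality,
$H^i(X,nK_X)=0$ for $i=1,2$ and all $n\in\ZZ$. Hence $\Gamma$ is
connected of genus $g$ and
\[
R(X,-K_X)/(s_1,s_2)=R(\Gamma,K_\Gamma).
\]
This gives $\dim|-K_X|=g+1$. If $\Gamma$ is hyperelliptic, then
$\deg\Phi=2$ and $\deg\ov X=g-1$. If not, then $g\ge3$ and
$R(\Gamma,K_\Gamma)$ is generated in degree $1$. It has one quartic
relation for $g=3$, and one quadratic and one cubic relation for $g=4$.
Lemma \ref{lift} carries these properties over to $X$.

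Finally, if $X\simeq\ov X$ were a cone, it would be birational to
$T\times\PP^1$ for a general $T\in|-K_X|$. The surface $T$ has
canonical singularities \cite[5.17]{KM} and $K_T\sim0$. By \ref{sing}
we would get $h^2(\OOO_X)=1$, contrary to \ref{KV}.
\end{proof}

\subsection*{A rationality criterion}
\begin{lemma}[M.~Noether]\label{noether}
Let $F$ be a smooth projective geometrically connected surface over
$k=\CC(t)$ with $H^1(\OOO_F)=0$. If $F$ contains a curve
$C\simeq\PP^1_k$ with $C^2>0$, then $F$ is rational over $k$.
\end{lemma}
\begin{proof}
After blowing up $C^2-1$ distinct $k$-points of $C$, we may assume that
$C^2=1$. The sequence
$0\to\OOO_F\to\OOO_F(C)\to\OOO_{\PP^1_k}(1)\to0$ shows that $|C|$ is a
base point free net. It defines a morphism $F\to\PP^2_k$ of degree
$C^2=1$.
\end{proof}

\begin{proposition}\label{pencil}
Let $W$ be a normal projective threefold and $S$ a smooth irreducible
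projective surface in its smooth locus, with
$H^1(\OOO_W)=H^1(\OOO_S)=0$. Put $N=S|_S$. If $S$ contains a smooth
rational curve $C$ with $C^2>0$ and $|N-C|\ne\varnothing$, then $W$ is
rational.
\end{proposition}
\begin{proof}
Let $s\in H^0(W,S)$ define $S$. Since $H^1(\OOO_W)=0$, a nonzero
section of $N$ vanishing on $C$ lifts to $s'\in H^0(W,S)$. Consider the
family of surfaces
\[
\{s+ts'=0\}\subset W\times\AAA^1.
\]
Its fiber at $t=0$ is $S$. So over a neighborhood of $0$ it is smooth,
and by semicontinuity its fibers there are connected with
$h^1(\OOO)=0$. Its total space over this neighborhood is birational to
$W$, via $t=-s/s'$. The family contains $C\times\AAA^1$, and the
self-intersection of $C$ in these fibers is constant. By Lemma
\ref{noether} the generic fiber is rational over $\CC(t)$, so $W$ is
rational over $\CC$.
\end{proof}

\section{Proof of Theorem \ref{main}}
Fix a non-cDV point $o\in X$, and let $\HHH$ consist of the members of
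$|-K_X|$ through $o$. This system has dimension $g$ and a finite base
locus. The map $\Phi_\HHH$ is $\Phi$ followed by the projection from
$\Phi(o)$. Its image therefore has dimension $3$, unless $\ov X$ is a
cone with vertex $\Phi(o)$, in which case the dimension is $2$.

\begin{claim}\label{ruled}
A general $H\in\HHH$ is a normal irreducible surface whose resolutions
have Kodaira dimension $-\infty$.
\end{claim}
\begin{proof}
By Bertini's theorem $H$ is irreducible with isolated singularities. It
is Cohen--Macaulay, hence normal, and $K_H\sim0$. The point $o\in H$ is
neither smooth nor Du Val. So on the minimal resolution we have
$K\sim-\Delta$ with $\Delta$ effective and nonzero, and all plurigenera
vanish.
\end{proof}

Choose a projective resolution $Y\to X$ on which the birational
transform $\HHH_Y$ of $\HHH$ is base point free. A general member
$S_Y\in\HHH_Y$ is smooth. We run the minimal model program on $Y$,
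using only those $K$-negative rays that are also $(K+S)$-negative. Here
$S$ denotes the transform of $S_Y$ on the current model. It is never
contracted, because it moves in a linear system.

\begin{claim}\label{smooth}
On each model $W$ so obtained, $S$ is nef, smooth, and contained in the
smooth locus of $W$.
\end{claim}
\begin{proof}
Let $U\subset W$ be the open set over which all the preceding steps are
isomorphisms. We have $a(E,Y,S_Y)\ge0$ for every $E\ne S_Y$. So
\ref{MMP} gives
\begin{equation}\label{positive}
a(E,W,S)>0\quad\text{if the center of $E$ lies in $W\setminus U$.}
\end{equation}
If $S\setminus U$ contained a curve $B$, then $W$ would be smooth at
its generic point. Blowing up $B$ would give a divisor of discrepancy
$1-\operatorname{mult}_BS\le0$, contrary to \eqref{positive}. Thus
$S\setminus U$ is finite. It contains the base locus of the transform
of $\HHH_Y$, so $S$ is nef.

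By \ref{sing}, the $\OOO_S$-modules
$Q_j=\OOO_W(jS)/\OOO_W((j-1)S)$ have depth $2$ at every closed point of
$S$. The case $j=0$ shows that $S$ is normal. Take a log resolution
$\mu\colon V\to W$ of $(W,S)$ that is an isomorphism over $U$. By
\eqref{positive},
\[
K_V+S_V=\mu^*(K_W+S)+\sum a_iE_i,\qquad a_i>0,
\]
where the sum runs over all exceptional divisors. Restriction to $S_V$
gives $K_{S_V}=\mu^*K_S+\sum a_iE_i|_{S_V}$. Each curve contracted by
$S_V\to S$ lies in some $E_i$. So the surface $S$ is terminal, that is,
smooth.

Having depth $2$ and rank $1$ on a smooth surface, the $Q_j$ are
invertible. The multiplication $Q_1\otimes Q_{-1}\to\OOO_S$ is an
isomorphism outside a finite set, hence everywhere. So near any point
of $S$ there are sections $u$ of $\OOO_W(S)$ and $v$ of $\OOO_W(-S)$
such that $uv$ is a unit. Then $v$ is a local equation of $S$. Thus $S$
is a smooth Cartier divisor, and $W$ is smooth along it.
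\end{proof}

\begin{numbered}
The divisor $K_W+S$ is never nef, since it restricts to the canonical
class of a smooth surface with $\kappa=-\infty$. As $S$ is nef, $K_W+S$
is nonnegative on the part of the Mori cone where $K_W\ge0$. The cone
theorem therefore provides an extremal ray that is negative for both
$K_W$ and $K_W+S$. So the program can always be continued, and it ends
with a Mori fiber space $h\colon W\to Z$ such that
\[
A=-(K_W+S)\quad\text{is $h$-ample.}
\]
By \ref{sing} and \ref{KV}, $H^1(\OOO_W)=0$.

Suppose that $S$ is numerically trivial over $Z$. Then $\Phi_\HHH$
contracts the general fiber of $h$, so
$2\le\dim\Phi_\HHH(X)\le\dim Z\le2$. Thus $h$ is a conic bundle and
$\ov X$ is a cone. By Proposition \ref{models}, $X$ is hyperelliptic
and (i) holds. Since $\rho(W/Z)=1$, we may assume from now on that $S$
is $h$-ample.
\end{numbered}

\begin{numbered}
If $\dim Z=2$, a general fiber $\ell\simeq\PP^1$ satisfies
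$S\cdot\ell+A\cdot\ell=2$, so $S\cdot\ell=1$. Hence $W$ is birational
to $S\times\PP^1$. It follows that $h^1(\OOO_S)=0$, so $S$ is rational
by Castelnuovo's criterion, and so is $W$.

If $\dim Z=1$, then $Z\simeq\PP^1$, and the generic fiber $F$ is a
smooth del Pezzo surface over $k=\CC(t)$. The curve $C=S\cap F$ is
smooth and ample on $F$, hence geometrically connected, and
$K_C=-A|_C$ has negative degree. By Tsen's theorem $C\simeq\PP^1_k$. So
$W$ is rational by Lemma \ref{noether}.

As $X$ is not rational, $Z$ must be a point. Then $\rho(W)=1$ and
$S\equiv mA$ for a rational number $m>0$. The divisors $N=S|_S$ and
$-K_S=A|_S$ are ample, so $S$ is a del Pezzo surface. Let $d=K_S^2$.
\end{numbered}

\begin{claim}\label{high}
We have $m\in\ZZ$, $N\sim-mK_S$, and $d\le3$.
\end{claim}
\begin{proof}
If $S$ is $\PP^2$ or $\PP^1\times\PP^1$, let $C$ be a line or a smooth
curve of bidegree $(1,1)$, respectively. Since $N$ is ample,
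$|N-C|\ne\varnothing$. Then $W$ is rational by Proposition
\ref{pencil}, a contradiction.

So $S$ is the blowup of $\PP^2$ at $9-d\ge1$ points. The number $m$ is
the degree of $N$ on a $(-1)$-curve, hence an integer. As $S$ is
rational, $N\equiv-mK_S$ implies $N\sim-mK_S$. Let $C$ be the preimage
of a general line. If $d\ge4$, the $9-d\le5$ points lie on a conic,
which means that $|-K_S-C|\ne\varnothing$. Then the class
\[
N-C\sim m(-K_S-C)+(m-1)C
\]
is effective, and Proposition \ref{pencil} again shows that $W$ is
rational.
\end{proof}

\begin{numbered}\label{low}
Let $D$ be a Weil divisor on $W$ with $D\equiv nA$, $n\ge0$. Then
$D-S-K_W\equiv(n+1)A$ is ample. By \ref{KV} we have $H^1(W,D-S)=0$, so
\[
H^0(W,D)\longrightarrow H^0(S,D|_S)\quad\text{is surjective.}
\]
First take $D=mA-S$. Since $D|_S\sim0$, the numerically trivial divisor
$D$ has a nonzero section, and so $S\sim mA$. Let $s\in H^0(W,mA)$
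define $S$. Taking $D=nA$ for all $n\ge0$, we get
$R(W,A)/(s)=R(S,-K_S)$. By \ref{dP} and Lemma \ref{lift},
$W=\operatorname{Proj}R(W,A)$ is a weighted hypersurface
\[
F(x_0,\dots,x_3,s)=0,\qquad \deg F=e,\quad \deg s=m,\quad F(x,0)=f(x).
\]

Suppose that $2m\ge e$. If $2m>e$, then $F$ has degree at most $1$ in
$s$. If $2m=e$, then $d\le2$, $\deg x_3=m$, and $x_3^2$ occurs in $F$.
In that case a substitution $x_3\mapsto x_3+\lambda s$ removes the term
$s^2$. Either way we may write
\[
F=f(x)+s\,G(x).
\]
Consider the affine chart $x_0=1$. If $G\ne0$, solving for $s$ shows
that $W$ is birational to $\AAA^3$. If $G=0$, then $W$ is birational to
$S\times\AAA^1$. Both contradict the nonrationality of $X$.

Hence $2m<e$, that is,
\[
(d,m)=(1,2),\quad(3,1),\quad(2,1),\quad\text{or}\quad(1,1).
\]
By Riemann--Roch, $\dim|S|=h^0(S,-mK_S)=1+\frac12dm(m+1)$, which equals
$4$, $4$, $3$, $2$, respectively. The first pair gives (a). For $m=1$
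we have $-K_W\sim2S$ and $S^3=d$, which gives (b), (c) and (d). The
cubic in (b) is smooth: projection from a double point would make it
rational, and a triple point would make it a cone over the rational
surface $S$.

In all four cases $g=\dim\HHH\le\dim|S|\le4$. If $X$ is hyperelliptic,
this proves (ii). If not, Proposition \ref{models} shows that $X$ is a
quartic or an intersection of a quadric and a cubic. \qed
\end{numbered}

\begin{example}
Let $S$ be a smooth hyperplane section of a smooth intersection of two
quadrics in $\PP^5$. The curve $C$ of Claim \ref{high} is a twisted
cubic, and the pencil of Proposition \ref{pencil} is cut out by the
hyperplanes containing it. On a cubic threefold a twisted cubic lies in
only one hyperplane, which is why the construction stops at $d=3$.
\end{example}

\end{document}
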